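\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Geometric stability and finite Albanese morphisms]{Geometric stability and finite Albanese morphisms: a short proof}
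\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zhao proved that every numerical stability condition on a smooth complex projective variety with finite Albanese morphism is geometric. We give a short, elementary proof, based on the action of $H^1(X,\cO_X)$ on the derived category. It needs neither Polishchuk's theorem on the $\Pic^0$-invariance of stability conditions nor the Fourier--Mukai transform.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a connected smooth projective variety over $\C$, with Albanese morphism $a\colon X\to\Alb(X)$ and bounded derived category of coherent sheaves $\Db(X)$. Points are closed points. A stability condition on $\Db(X)$ in the sense of Bridgeland \cite{Bri07} (see Section \ref{subsec:background}) is \emph{geometric} if the skyscraper sheaves $\cO_p$, $p\in X$, are stable and share one phase.

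On some varieties every numerical stability condition has this property. The first examples were:
\begin{itemize}
\item curves of positive genus, see \cite{Bri07,Mac07};
\item abelian surfaces, see \cite{Bri08,HMS08}.
\end{itemize}
Both are covered by the main theorem of Fu, Li and Zhao \cite[Theorem 1.1]{FLZ22}, which has since been applied to free quotients \cite{Del25} and to products of curves \cite{LMPSZ25}. The purpose of this note is to give a simpler proof of it.

\begin{Thm}[Fu--Li--Zhao; Corollary \ref{cor:main}]\label{thm:main-1}
If the Albanese morphism of $X$ is finite, then all numerical stability conditions on $\Db(X)$ are geometric.
\end{Thm}

The proof in \cite{FLZ22}, which is the only one we know of in arbitrary dimension, has three main inputs. The deepest is Polishchuk's theorem that $\Pic^0(X)$ fixes every numerical stability condition \cite[Corollary 3.5.2]{Pol07}; it rests on the theory of constant families of t-structures \cite{AP06,Pol07}. The second, from Fourier--Mukai theory, is that a $\Pic^0$-invariant complex on an abelian variety has finite support \cite[Lemma 2.12]{FLZ22}. The third is a comparison of Harder--Narasimhan filtrations along a distinguished triangle \cite[Lemma 2.10]{FLZ22}, which gives the equality of phases. The relative version in \cite{LMPSZ25} also relies on $\Pic^0$-invariance.

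We use none of these inputs, and no families of objects or deformations of stability conditions. The stability of skyscraper sheaves comes instead from the following statement about $\Db(X)$ alone.

\begin{Thm}[Theorem \ref{thm:triangle}]\label{thm:main-2}
Let $p\in X$ be a point that lies on no curve contracted by $a$. If $A\to\cO_p\to B\to A[1]$ is a distinguished triangle in $\Db(X)$ with $\Hom(A,B[i])=0$ for all $i\leq 0$, then $A=0$ or $B=0$.
\end{Thm}

\subsection*{Sketch of the proof}
If $\cO_p$ is not stable, it sits in a triangle as in Theorem \ref{thm:main-2} with $A,B\neq0$. A class $\xi\in H^1(X,\cO_X)$ gives morphisms $\xi_E\colon E\to E[1]$, natural in $E$. As $\xi_{\cO_p}=0$, the morphism $\xi_A$ factors through $B$, so it vanishes. Taking a trace, we find that $\xi$ pulls back to zero on the normalization of any curve in the support of $A$. All such curves are therefore contracted by $a$. It follows that $A$ and $B$ are supported at $p$, and comparing their cohomological degrees gives a contradiction. The equality of phases is read off from one five-term exact sequence.

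\subsection*{Acknowledgment of sources}
The general plan, to bound the support of a destabilizing object and to treat phases separately, is that of \cite{FLZ22}. So is the idea of comparing phases through two linearly equivalent divisors on a curve: Proposition \ref{prop:phase} streamlines the proof of \cite[Proposition 2.9]{FLZ22}. The last step in the proof of Theorem \ref{thm:main-2} adapts an argument of Bayer recorded in \cite[Lemma 2.14]{FLZ22}. For curves, Theorem \ref{thm:main-2} follows from a lemma of Gorodentsev, Kuleshov and Rudakov \cite[Lemma 7.2]{GKR04}, and Lemma \ref{lem:unstable} is the standard reduction by which Macr\`i deduces stability from it \cite[Theorem 2.7]{Mac07}. The trace argument is classical; compare the proof that abelian surfaces have no rigid objects \cite[Lemma 15.1]{Bri08}. For semiorthogonal decompositions, a related rigidity under $\Pic^0(X)$ is due to Kawatani and Okawa \cite{KO15}.

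What we add is the observation that the vanishing $\xi_A=0$, a first-order form of $\Pic^0$-invariance, is a formal consequence of $\Hom(A,B)=0$ and already suffices for the theorem.

\section{Stability conditions and phases}

\subsection{Background on stability conditions}\label{subsec:background}
A \emph{stability condition} $\sigma=(\cP,Z)$ on $\Db(X)$ consists of full additive subcategories $\cP(\phi)$, $\phi\in\R$, and a homomorphism $Z\colon \mathrm K(X)\to\C$ from the Grothendieck group. The non-zero objects of $\cP(\phi)$ are the \emph{semistable} objects of \emph{phase} $\phi$. The axioms are:
\begin{itemize}
\item $\cP(\phi+1)=\cP(\phi)[1]$, and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item every non-zero object has a finite Harder--Narasimhan filtration, whose factors are semistable of strictly decreasing phases;
\item $Z(E)\in\R_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$;
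\item (support property) $Z$ factors through a given surjection $\lambda\colon\mathrm K(X)\to\Lambda$ onto a lattice of finite rank, and for some norm on $\Lambda\otimes\R$ we have $\|\lambda(E)\|\leq|Z(E)|$ for all semistable $E$.
\end{itemize}
It is \emph{numerical} if $\lambda$ factors through the numerical Grothendieck group. In that case $Z(\cO_p)$ does not depend on $p$.

We need two basic consequences of the definition, see \cite[Section 3 and Lemma 5.2]{Bri07}. First, $\cP((\phi-1,\phi])$, the extension closure of the $\cP(\psi)$ with $\phi-1<\psi\leq\phi$, is the heart of a bounded t-structure, and $Z(E)\neq0$ for every non-zero object $E$ of this heart. Second, $\cP(\phi)$ is an abelian subcategory of this heart, closed under extensions. Its simple objects are the \emph{stable} objects of phase $\phi$. The category $\cP(\phi)$ has finite length, because $|Z|$ is additive on it and, by the support property, bounded away from zero on its non-zero objects.

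\begin{Lem}[cf.\ {\cite[proof of Theorem 2.7]{Mac07}}]\label{lem:unstable}
Let $\sigma$ be a stability condition, and let $E$ be an object with $\Hom(E,E)=\C$ that is not $\sigma$-stable. Then there is a distinguished triangle $A\to E\to B\to A[1]$ with $A,B\neq0$ and $\Hom(A,B[i])=0$ for all $i\leq0$.
\end{Lem}

\begin{proof}
If $E$ is not semistable, take for $A$ its Harder--Narasimhan factor of largest phase.

If $E\in\cP(\phi)$, choose a simple subobject $S\subset E$ in $\cP(\phi)$. Let $A\subset E$ have maximal length among the subobjects whose Jordan--H\"older factors are all isomorphic to $S$, and put $B=E/A$. By maximality $A\neq 0$ and $\Hom(S,B)=0$, hence $\Hom(A,B)=0$. For $i<0$ we have $\Hom(A,B[i])=0$ because $B[i]\in\cP(\phi+i)$. If $B$ were zero, there would be a non-zero endomorphism $E\twoheadrightarrow S\hookrightarrow E$. It would be invertible, and $E\cong S$ would be stable.
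\end{proof}

\subsection{Phases of skyscraper sheaves}
The next statement needs no hypothesis on the Albanese morphism.

\begin{Prop}[cf.\ {\cite[Proposition 2.9]{FLZ22}}]\label{prop:phase}
Let $\sigma$ be a numerical stability condition on $\Db(X)$ for which each $\cO_x$ is semistable, say of phase $\phi_x$. Then $\phi_x$ does not depend on $x$.
\end{Prop}

\begin{proof}
Since $Z(\cO_x)$ is constant, the numbers $\phi_x$ differ by even integers. Fix two distinct points $p,q$ and put $k=\phi_q-\phi_p$. Write $H^i_\cA$ for the cohomology functors of the heart $\cA=\cP((\phi_q-1,\phi_q])$. A sheaf $T$ of finite length is the direct sum of its stalks $T_x$, and $T_x\in\cP(\phi_x)$ because it is an iterated extension of copies of $\cO_x$. Hence
\begin{equation}\label{eq:T}
H^i_\cA(T)=\bigoplus_{x\,:\,\phi_q-\phi_x=i}T_x[i],
\end{equation}
which is zero for odd $i$.

By Bertini's theorem there is a smooth connected projective curve $C\subset X$ through $p$ and $q$. Fix $m>g(C)$. By Riemann--Roch, $mq$ is linearly equivalent on $C$ to an effective divisor $D$ containing $p$. Put $L=\cO_C(-mq)\cong\cO_C(-D)$. For both $T=\cO_{mq}$ and $T=\cO_D$ we have an exact sequence $0\to L\to\cO_C\to T\to0$ of sheaves on $X$. As $k\pm1$ are odd, it induces an exact sequence in $\cA$:
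\[
0\to H^k_\cA(L)\to H^k_\cA(\cO_C)\to H^k_\cA(T)\to H^{k+1}_\cA(L)\to H^{k+1}_\cA(\cO_C)\to0 .
\]
The four outer objects are the same for both choices of $T$, so
\[
Z\bigl(H^k_\cA(\cO_{mq})\bigr)=Z\bigl(H^k_\cA(\cO_D)\bigr).
\]
Since $D$ contains $p$, \eqref{eq:T} shows that $H^k_\cA(\cO_D)$ is a non-zero object of $\cA$, so the right-hand side is non-zero. Thus $H^k_\cA(\cO_{mq})\neq0$. But $\cO_{mq}\in\cA$, so $k=0$.
\end{proof}

\section{Stability of skyscraper sheaves}

\subsection{The action of \texorpdfstring{$H^1(X,\cO_X)$}{H1(X,O)}}
View a class $\xi\in H^1(X,\cO_X)$ as a morphism $\cO_X\to\cO_X[1]$. For $E\in\Db(X)$, the derived tensor product gives a morphism
\[
\xi_E:=\xi\otimes\id_E\colon E\to E[1].
\]
It is natural in $E$: for every $u\colon E\to F$ we have $u[1]\circ\xi_E=\xi_F\circ u$.

Moreover, $\xi_{\cO_p}=0$ for every point $p$. Indeed, if $0\to\cO_X\to U\to\cO_X\to0$ is the extension with class $\xi$, then $\xi_{\cO_p}$ is the class of $0\to\cO_p\to U\otimes\cO_p\to\cO_p\to0$. This is a sequence of vector spaces over the residue field at $p$, so it splits.

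\begin{Lem}\label{lem:support}
Let $E\in\Db(X)$ satisfy $\xi_E=0$ for all $\xi\in H^1(X,\cO_X)$. Then $a$ contracts every integral curve contained in $\Supp E$.
\end{Lem}

\begin{proof}
Let $f\colon C\to X$ be the normalization of such a curve, and put $F=Lf^*E\in\Db(C)$. By Nakayama's lemma, the support of a complex is the set of points at which its derived fibre is non-zero. Hence $\Supp F=C$. On a smooth curve, every bounded complex is the direct sum of its shifted cohomology sheaves \cite[Corollary 3.15]{Huy06}, and every coherent sheaf is the direct sum of a torsion sheaf and a vector bundle. So some shift of $F$ has as a direct summand a vector bundle $V$ of rank $r>0$.

Let $\xi\in H^1(X,\cO_X)$ and $\eta=f^*\xi\in H^1(C,\cO_C)$. Since pull-back commutes with tensor products, $\eta_F=Lf^*(\xi_E)=0$, and by naturality $\eta_V=0$. Now $\eta_V\in\Ext^1(V,V)=H^1(C,\sEnd(V))$ is the image of $\eta$ under the map induced by $\cO_C\to\sEnd(V)$, and this inclusion is split by $\frac1r\tr$. Therefore $\eta=0$.

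Thus $f^*$ is zero on $H^1(X,\cO_X)=H^{0,1}(X)$. By complex conjugation, it is zero on $H^{1,0}(X)=H^0(X,\Omega^1_X)$. In particular, every global $1$-form on $\Alb(X)$ pulls back to zero on $C$. These forms generate the cotangent bundle of $\Alb(X)$, so $a\circ f$ is constant.
\end{proof}

\subsection{Destabilizing triangles}

\begin{Thm}\label{thm:triangle}
Let $p\in X$ be a point that lies on no curve contracted by $a$, and let
\[
A\xrightarrow{\;u\;}\cO_p\longrightarrow B\longrightarrow A[1]
\]
be a distinguished triangle in $\Db(X)$ with $\Hom(A,B[i])=0$ for all $i\leq0$. Then $A=0$ or $B=0$.
\end{Thm}

\begin{proof}
Let $\xi\in H^1(X,\cO_X)$. In the exact sequence
\[
0=\Hom(A,B)\longrightarrow\Hom(A,A[1])\xrightarrow{\;u[1]\circ-\;}\Hom(A,\cO_p[1]),
\]
the element $\xi_A$ is sent to $u[1]\circ\xi_A=\xi_{\cO_p}\circ u=0$. Hence $\xi_A=0$ for all $\xi$.

By Lemma \ref{lem:support}, $\Supp A$ contains no curve through $p$, so $\Supp A\setminus\{p\}$ is closed. A complex splits along any decomposition of its support into disjoint closed subsets \cite[Lemma 3.9]{Huy06}. We can therefore write $A=A'\oplus A''$ with $\Supp A'\subset\{p\}$ and $p\notin\Supp A''$. The morphism $u$ vanishes on $A''$, so $A''$ is also a direct summand of $B[-1]$. As $\Hom(A,B[-1])=0$, we get $A''=0$. Thus $A$, and with it $B$, is supported at $p$.

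Suppose that $A$ and $B$ are both non-zero. Let $\cH^k(A)$ be the highest non-zero cohomology sheaf of $A$, and $\cH^l(B)$ the lowest one of $B$. Both are supported at $p$, so there is a non-zero map $\cH^k(A)\twoheadrightarrow\cO_p\hookrightarrow\cH^l(B)$. Since $A$ lies in degrees $\leq k$ and $B[l-k]$ lies in degrees $\geq k$,
\[
\Hom(A,B[l-k])=\Hom(\cH^k(A),\cH^l(B))\neq0,
\]
and therefore $l>k$. In particular $\cH^{k-1}(B)=0$ and $\cH^{l+1}(A)=0$. The long exact sequence of cohomology sheaves now gives an injection $\cH^k(A)\hookrightarrow\cH^k(\cO_p)$ and a surjection $\cH^l(\cO_p)\twoheadrightarrow\cH^l(B)$. These force $k=0=l$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:main}
If $a$ is finite, then every numerical stability condition $\sigma$ on $\Db(X)$ is geometric.
\end{Cor}

\begin{proof}
A finite morphism contracts no curve. By Lemma \ref{lem:unstable} and Theorem \ref{thm:triangle}, every $\cO_p$ is $\sigma$-stable. The phases agree by Proposition \ref{prop:phase}.
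\end{proof}

\subsection{Further remarks}

\begin{Rem}
The argument works one point at a time. Let $X$ be arbitrary, and let $p$ be an isolated point of its Albanese fibre. Then $\cO_p$ is stable for every stability condition. Theorem \ref{thm:triangle}, applied to truncation triangles, also shows that $\cO_p$ lies in a shift of the heart of every bounded t-structure on $\Db(X)$.
\end{Rem}

\begin{Rem}
The support property served only to make the categories $\cP(\phi)$ of finite length. Hence Corollary \ref{cor:main} holds for all locally finite numerical stability conditions in the original sense of \cite{Bri07}. On the other hand, Lemma \ref{lem:support} divides by a rank and uses Hodge symmetry. The proof is thus tied to characteristic zero, as is the statement in \cite{FLZ22}, whereas the method of $\Pic^0$-invariance applies over any algebraically closed field, see \cite{LMPSZ25}.
\end{Rem}

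\end{document}
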